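# Efficient Evaluation of Public Health Intervention Strategies with Arbitrary Intervention Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** During the COVID-19 pandemic, states adopted the same intervention on many different days. Xie et al. (2021) defined an average intervention effect for this setting and stated a central limit theorem under a logistic propensity model with well-separated dates. We show that their estimator can be inconsistent. We then construct a doubly robust estimator that allows any effect window and any distribution of intervention times, whether discrete, continuous or mixed. Its error is of order $n^{-1/2}$ plus a product of two $L_2$ nuisance errors, and we prove that this rate is minimax. Under a logistic or Cox model with an unspecified baseline and bounded covariates, we attain the semiparametric efficiency bound at every distribution, with no smoothness assumption. With finitely many dates, second moments can replace boundedness. Without that restriction they cannot: root-$n$ estimation may be impossible even though the efficiency bound is finite.

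## 1 Introduction

Governments responded to the coronavirus disease 2019 (COVID-19) pandemic with lockdowns, mask mandates and other non-pharmaceutical interventions. In the United States, each state chose its own timing. This variation makes evaluation possible, because states that have acted can be compared with states that have not. It also makes evaluation difficult, because timing depends on the epidemic history and few states act on any one day.

Xie et al. (2021) therefore averaged the time-specific effect over the distribution of intervention times. They estimated this average by inverse probability weighting in a nested case-control design. Their Theorem 1 states that the estimator is root-$n$ consistent and asymptotically normal. It relies on a logistic propensity score, histories of bounded variation, and possible intervention dates separated by more than the effect window. It does not address efficiency, and the authors name survival models and double robustness as extensions. Section 2.2 shows that the theorem also needs a correction.

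Several lines of work bear on this problem. For finitely many periods, Callaway and Sant'Anna (2021) and Deng and Kang (2026) give doubly robust estimators of effects on the treated, and Gervasoni et al. (2026) study averages over sequential trials. Kennedy et al. (2017) derive the influence function of a dose-response curve averaged over the marginal dose distribution, with baseline confounders. Shaikh and Toulis (2021) use a Cox model for adoption to test sharp null hypotheses. Ying, Zhao and Xu (2025) estimate the effect of rescaling the initiation hazard and leave efficiency open.

Augmented weighting in continuous time goes back to Robins and Rotnitzky (1992); see also Rytgaard et al. (2022). Its remainder is an integral of one estimation error against another. Ying (2023) explains that the usual bound involves a total variation norm, which does not vanish for step-function estimators, and he assumes the required rate for the integral. We are not aware of a result that covers the effect of Xie et al. for a general distribution of intervention times.

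In this paper, we give such a result and determine its limits. First, we bound the error of a new estimator by ordinary $L_2$ nuisance errors, with a constant that does not depend on the number or spacing of the dates. Second, we attain the efficiency bound throughout a model that contains both logistic and Cox regression, assuming only second moments of the outcomes. Third, in the finite-date model of Xie et al., we attain the bound without bounded covariates or strict positivity. Lastly, we prove that the error rate is optimal and that the propensity assumptions cannot simply be dropped.

## 2 Method for Evaluating Intervention Effects

### 2.1 Outcomes and observed data

We observe $n$ independent, identically distributed states. Fix a window $\Delta\ge0$ and a last time of interest $\tau$. Let $T$ be the intervention time, recorded as $\infty$ if it exceeds $\tau+\Delta$. Let $F$ be its distribution on $[0,\tau+\Delta]$, with atoms $F\{t\}$, and suppose $\pi=F(\tau)>0$. Integrals without limits are over $[0,\tau+\Delta]$.

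Let $W$ be the trajectory a state would follow without the intervention, and let $H(t)$ be the part of $W$ available for the decision at $t$. The history $H(t)$ contains $t$, the baseline characteristics and all earlier histories, and $H(\infty)=(\infty,W)$. It takes values in an arbitrary standard Borel space. A process is *adapted* if its value at $t$ is a measurable function of $H(t)$. All processes are taken jointly measurable.

Let $Y^{(1)}(t)$ be the potential outcome over $[t,t+\Delta]$ under intervention at $t$, for example the change in the reproduction number. Let $Y^{(0)}(t)$ be the potential outcome without intervention through $t+\Delta$. Set both to zero for $t>\tau$. We write $\|a\|^2=E\int a(t)^2dF(t)$ and assume $\sigma=\|Y^{(0)}\|+\|Y^{(1)}\|<\infty$.

### 2.2 Average intervention effect and assumptions

The target is
$$\gamma=\gamma(\Delta)=\frac{\theta}{\pi},\qquad \theta=\int\gamma(\Delta,t)\,dF(t),\qquad \gamma(\Delta,t)=E\{Y^{(1)}(t)-Y^{(0)}(t)\}.$$
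The data are copies of $O=(H(T),Y)$. We use the following assumptions.

(a) $Y=Y^{(1)}(T)$ if $T<\infty$, and $Y=0$ otherwise.

(b) $Y^{(0)}(t)$ is a function of $W$ and can be read from $H(T)$ when $T>t+\Delta$.

(c) Given $W$, the time $T$ is independent of the process $Y^{(1)}$, and $S(t)=P(T>t\mid W)$ is adapted.

(d) For some constant $K$ and some adapted $\rho$ with $K^{-1}\le\rho\le K$,
$$-dS(t)=\rho(t)S(t)\,dF(t),\qquad S(0-)=1 .$$

Assumptions (a) and (b) express consistency, (c) is sequential ignorability, and (d) is overlap. At an atom, $\rho(t)F\{t\}$ is the odds of intervening. Where $F$ has density $f$, $\rho f$ is the hazard. Thus (d) puts no lower bound on the probability of any date. It gives
$$1/S(t)=\prod_{u\le t}\{1+\rho(u)\,dF(u)\}\le e^K .$$

**Remark 1.** Xie et al. weight by the propensity score at $t$ alone, which recovers means among states with $T\ge t$. Take two dates $t_1<t_2\le\tau$ more than $\Delta$ apart, no covariates, and propensity $1/2$ at each. Let $Y^{(0)}=0$, $Y^{(1)}(t_1)=0$ and $Y^{(1)}(t_2)=1$. Then $\gamma=1/3$, whereas their estimator converges to
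$$F\{t_2\}^2/(F\{t_1\}^2+F\{t_2\}^2)=1/5 .$$
Moreover, their ignorability condition concerns only the decision at $t$ and the outcomes indexed by the same $t$. It leaves $Y^{(1)}(t_2)$ unrestricted on $\{T=t_1\}$, so it does not identify $\gamma$. This is why (c) is sequential.

### 2.3 Inference procedure without a propensity model

Besides $\rho$, the procedure uses two regressions, $\mu(t)=E\{Y^{(1)}(t)\mid H(t)\}$ and $Q(u)=E\{\xi(u)\mid H(u)\}$, where
$$\xi(u)=\int_{t\ge u}\mu(t)\,dF(t)-\int_{t+\Delta\ge u}Y^{(0)}(t)\,dF(t).$$
Note that $E\xi(0)=\theta$. Let $w(t)=I(T>t)/S(t)$, with $w(0-)=1$.

For simplicity let $n=3m\ge6$, and split the states into three equal groups. From the first, obtain adapted estimates $\hat\rho,\hat\mu,\hat Q$ by any method. From the second, compute the empirical distribution $\hat F$ of the intervention times, and set
$$1/\hat S(t)=\prod_{u\le t}\big[1+\hat\rho(u)\hat F\{u\}\big],\qquad \hat w(t)=I(T>t)/\hat S(t).$$
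For a state $O$ and a date $u$, define
$$\hat h(O,u)=\frac{I(T<\infty)\{Y-\hat\mu(T)\}}{\hat\rho(T)\hat S(T)}-\int\hat Q\,d\hat w+I(u<\infty)\{\hat w(u)\hat\mu(u)-\hat w(u+\Delta)Y^{(0)}(u)\}.$$
Let $\tilde\theta$ be the average of $\hat h(O_i,T_j)$ over $i\ne j$ in the third group. Rotate the groups cyclically and let $\hat\theta$ be the mean of the three values of $\tilde\theta$. Finally, put $\hat\gamma=\hat\theta/\hat\pi$, where $\hat\pi=\mathbf P_nI(T\le\tau)$ and $\mathbf P_n$ is the empirical measure. The use of separate groups follows Chernozhukov et al. (2018) and Newey and Robins (2018).

Define $g(u)=\{\gamma(\Delta,u)-\gamma\}I(u\le\tau)$ and $\phi=\{\phi_1+g(T)\}/\pi$, where
$$\phi_1=\frac{I(T<\infty)\{Y-\mu(T)\}}{\rho(T)S(T)}+\xi(0)-\theta+\int(\xi-Q)\,dw .$$

**Theorem 1.** *Assume (a)–(d) and $K^{-1}\le\hat\rho\le K$. Put $\varepsilon_1=\|\hat\rho-\rho\|$ and $\varepsilon_2=\|\hat\mu-\mu\|+\|\hat Q-Q\|$.*

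*(i) Conditionally on the first group,*
$$E|\tilde\theta-\theta|\le C\{(\sigma+\varepsilon_2)n^{-1/2}+\varepsilon_1\varepsilon_2\},$$
*where $C$ depends only on $K$.*

*(ii) If $\varepsilon_1+\varepsilon_2=o_p(1)$ and $\varepsilon_1\varepsilon_2=o_p(n^{-1/2})$ in each rotation, then*
$$\sqrt n(\hat\gamma-\gamma)=\sqrt n\,\mathbf P_n\phi+o_p(1)\rightsquigarrow N(0,E\phi^2).$$
*The function $\phi$ is the efficient influence function in the model (a)–(d) with $K$ unspecified.*

Part (i) is uniform over $F$, so the number of dates may grow with $n$ at any rate. In (ii), the variance is consistently estimated by $n^{-1}\sum_i\hat\phi_i^2$. Here, with $j$ ranging over the group of $i$,
$$\hat\pi\hat\phi_i=\frac1{m-1}\sum_{j\ne i}\{\hat h(O_i,T_j)+\hat h(O_j,T_i)\}-2\hat\theta-\hat\gamma\{I(T_i\le\tau)-\hat\pi\}.$$

### 2.4 Efficient inference under a propensity model

We next remove the conditions on the nuisance estimates. Let $Z(t)$ be an adapted vector, and consider the model of Cox (1972),
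$$-dS(t)=e^{\beta^TZ(t)}S(t)\,dA(t),\tag{M}$$
where $A$ is an unknown finite measure. This is proportional hazards when $A$ is continuous, and logistic regression with date-specific intercepts when $A$ is discrete. We assume that no nonzero combination $c^TZ(t)$ is deterministic for $F$-almost every $t$; such components can be absorbed in $A$.

Taking expectations in (M) gives
$$\rho(t)=e^{\beta^TZ(t)}/s(t),\qquad s(t)=E\{e^{\beta^TZ(t)}I(T>t)\}.$$
Hence (d) holds whenever $Z$ is bounded.

Because $\gamma$ depends on $F$, the model can lower the efficiency bound. Put
$$v(u)=\frac{S(u)}{S(u-)},\qquad \langle a,b\rangle=E\int ab\,v\rho S\,dF,\qquad k(u)=g(u)-E\{g(T)\mid T>u,H(u)\}.$$
Let $k_0$ be the $\langle\cdot,\cdot\rangle$-projection of $k$ on the processes $b_0(u)+c^TZ(u)$ with $b_0$ deterministic. Define
$$D=S(k-k_0),\qquad \phi^*=\phi+\pi^{-1}\int D\,dw .$$
The only change to the procedure is that $\hat Q$ now estimates $Q-D$.

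**Theorem 2.** *(i) Assume (a)–(c) and (M), with $Z$ bounded. With the nuisance estimates constructed in Appendix B,*
$$\sqrt n(\hat\gamma-\gamma)=\sqrt n\,\mathbf P_n\phi^*+o_p(1)$$
*at every distribution in this model. The function $\phi^*$ is the efficient influence function, and*
$$E\phi^{*2}=E\phi^2-\pi^{-2}\langle k-k_0,k-k_0\rangle=\operatorname{plim}n^{-1}\textstyle\sum_i\hat\phi_i^2 .$$

*(ii) If a valid $K$ is known, there is a single estimator that has the expansion in (i) under the assumptions of (i) and is consistent under (a)–(d) alone.*

No smoothness in time or in the history is assumed, and $F$ need not have a density.

In the logistic model of Xie et al., boundedness can be removed as well. Suppose the possible dates form a known finite set and
$$p(t)=P\{T=t\mid T\ge t,H(t)\}=\operatorname{expit}\{\beta^TZ(t)\}.$$
Here $Z$ may include a constant or date indicators. For dates $t\le\tau$, put
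$$G_t(\beta)=\frac{I(T=t)Y}{p(t)S(t-)}-\frac{I(T>t+\Delta)Y^{(0)}(t)}{S(t+\Delta)},\qquad \psi=\frac1\pi\Big\{\sum_{t\le\tau}F\{t\}G_t(\beta)-\theta+g(T)\Big\}.$$
Let $b(t)=E\{\psi\mid T=t,H(t)\}-E\{\psi\mid T>t,H(t)\}$, and let $\hat b$ be its cross-fitted estimate from Appendix C. With the maximum likelihood estimator $\hat\beta$ and $\hat f(t)=\mathbf P_nI(T=t)$, define
$$\check\gamma=\frac1{\hat\pi}\sum_{t\le\tau}\hat f(t)\,\mathbf P_nG_t(\hat\beta)-\mathbf P_n\sum_t\hat b(t)\{I(T=t)-I(T\ge t)\hat p(t)\}.$$

**Theorem 3.** *Assume (a)–(c) and this logistic model, with nonsingular information and $E|Z(t)|^2<\infty$ at each date. If $EG_t(\beta)^2<\infty$ for each date $t\le\tau$, then $\check\gamma$ is asymptotically linear and attains the efficiency bound of this model.*

The last condition says only that the weighted outcomes have finite variance.

### 2.5 Heterogeneous effects by regression

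Let $X$ be a bounded vector of baseline moderators with $E(XX^T)$ nonsingular. The least-squares coefficient of the averaged effect on $X$ is
$$\{E(XX^T)\}^{-1}\,\pi^{-1}E\Big\{X\int(Y^{(1)}-Y^{(0)})\,dF\Big\}.$$
Each coordinate of $\pi^{-1}E\{X\int(Y^{(1)}-Y^{(0)})dF\}$ is the parameter $\gamma$ for outcomes multiplied by a coordinate of $X$. Theorems 1–3 and the delta method therefore give asymptotically normal estimators of this coefficient.

## 3 Analysis of Unfavorable Distributions

We first ask whether root-$n$ inference is possible under (a)–(d) alone. Take $\tau=1$, $K\ge3$ and $\rho_0(t)=2/\{2-\min(t,1)\}$. Let $\mathcal P(\varepsilon_1,\varepsilon_2)$ contain the distributions that satisfy (a)–(d) and
$$|Y^{(0)}|,|Y^{(1)}|\le1,\qquad\pi\ge1/2,\qquad\|\rho-\rho_0\|\le\varepsilon_1,\qquad\|\mu\|+\|Q\|\le\varepsilon_2 .$$
Thus the working estimates $(\rho_0,0,0)$ are known to have errors at most $\varepsilon_1$ and $\varepsilon_2$. This formulation is due to Balakrishnan et al. (2023); Jin and Syrgkanis (2024) treat a binary treatment.

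**Theorem 4.** *For $0\le\varepsilon_1\le1$ and $n^{-1/2}\le\varepsilon_2\le1$,*
$$\inf_{\hat\gamma}\ \sup_{\mathcal P(\varepsilon_1,\varepsilon_2)}E|\hat\gamma-\gamma|\ \asymp\ n^{-1/2}+\varepsilon_1\varepsilon_2,$$
*with constants depending only on $K$. The lower bound already holds with one binary baseline covariate and uniformly distributed intervention times.*

So Theorem 1(i) is sharp, and without further information no estimator is even uniformly consistent. As in Robins and Ritov (1997), the cause is an unrestricted assignment mechanism. Here time plays the role of their continuous covariate.

We next ask whether Theorem 2 holds under moment conditions alone, as Theorem 3 does. It does not.

**Theorem 5.** *There is a family of distributions satisfying (a)–(c) and (M), with known scalar $\beta$, that has the following properties. The outcomes, the weights $1/S$ and $1/(\rho S)$, and $\phi$ are uniformly bounded, and $\sup_t|Z(t)|$ has finite moments of all orders. Yet for every sequence of estimators, some member of the family satisfies*
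$$\limsup_{n\to\infty}P\big(|\hat\gamma_n-\gamma|\ge n^{-1/3}/4\big)\ge1/2 .$$

Unattainable information bounds were exhibited in other models by Ritov and Bickel (1990).

## 4 Discussion

The average intervention effect can be estimated efficiently without separating the intervention dates or smoothing over them. The key step is to express the hazard relative to $F$. Its error then splits into an $L_2$ error in $\rho$ and a sampling error in $\hat F$, and no total variation norm is needed.

Some questions remain. We have not found the exact integrability condition that separates Theorem 2 from Theorem 5. We assume independent states and treat the outcomes as observed, although reproduction numbers are estimated in practice. The regressions in Appendix B are chosen for generality, and we have not studied their performance with 50 states.

## Appendix A. Proof of Theorem 1

By (c), the law of $O$ is unchanged if $Y$ is drawn after $(W,T)$ from the conditional law of $Y^{(1)}(t)$ given $H(t)$, at $t=T$. We use this representation throughout.

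Let $N(u)=I(T\le u)$. Given $W$,
$$dM=dN-I(T\ge u)v\rho\,dF=-S\,dw$$
is the counting process martingale (Andersen et al., 1993, Chapter II). For processes $a,b$ determined by $W$,
$$E\{a(T)I(T<\infty)\mid W\}=\int a\rho S\,dF,\qquad E\Big(\int a\,dM\int b\,dM\Big)=\langle a,b\rangle.\tag{A.1}$$
The densities $\rho S$ and $v\rho S$ are bounded above and away from zero.

**Lemma 1.** *Let $b$ be predictable for the filtration of the $m$ times defining $\hat F$, and let $J=\sup_t|\int_{[0,t]}b\,d(\hat F-F)|$. Then $EJ\le Cm^{-1/2}(E\int b^2dF)^{1/2}$. If $|b|\le b_0$ with $b_0$ nonrandom, then $EJ^2\le Cm^{-1}\int b_0^2\,dF$.*

*Proof.* Write
$$d(\hat F-F)(u)=d\hat M(u)-\frac{(\hat F-F)(u-)}{1-F(u-)}\,dF(u),$$
where $\hat M$ is the compensated version of $\hat F$. Since $1-F\ge e^{-K}$, the predictable variation of $\hat M$ is dominated by $e^KdF/m$. Doob's inequality bounds the second moment of the martingale part by $Cm^{-1}E\int b^2dF$.

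The other part is at most $e^K(\int b^2dF)^{1/2}\{\int(\hat F-F)(u-)^2dF\}^{1/2}$, and the last factor has mean square at most $1/m$. The Cauchy–Schwarz inequality gives the first claim, and the second follows directly. ∎

*Step 1: bias.* Condition on the first group. Let $\mathbf P$ denote expectation over new states, with the second group also fixed. Put $L=S/\hat S$, so that $0\le L\le e^K$ and $E(\hat w\mid W)=L$. The product rule gives
$$dL(u)=\frac{S(u)}{\hat S(u-)}\big\{(\hat\rho-\rho)\,dF+\hat\rho\,d(\hat F-F)\big\}(u).\tag{A.2}$$
Given $W$, the factor $1/\hat S(u-)$ is predictable. Write $\Gamma=\sup_t|L(t)-1|$. For any process $a$ determined by $W$ and the first group, Lemma 1 applied conditionally on $W$ yields
$$E\Big|\mathbf P\int a\,dL\Big|\le C\|a\|(\varepsilon_1+m^{-1/2}),\qquad E\,\mathbf P\Gamma\le C(\varepsilon_1+m^{-1/2}).\tag{A.3}$$

By (A.1), $E(\int\hat Q\,d\hat w\mid W)=\int\hat Q\,dL$, and
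$$\mathbf P\hat h=\mathbf P\Big[\int(\mu-\hat\mu)\frac{\rho}{\hat\rho}L\,dF-\int\hat Q\,dL+\int\{L(t)\hat\mu(t)-L(t+\Delta)Y^{(0)}(t)\}\,dF(t)\Big].$$
Substituting $L(t)=1+\int_{[0,t]}dL$ and using Fubini's theorem gives
$$\int\{L(t)\mu(t)-L(t+\Delta)Y^{(0)}(t)\}\,dF(t)=\xi(0)+\int\xi\,dL.\tag{A.4}$$
The same identity holds with $w$ in place of $L$. The coefficients in (A.2) are adapted, so $\mathbf P\int\xi\,dL=\mathbf P\int Q\,dL$. Hence
$$B:=\mathbf P\hat h-\theta=\mathbf P\int(\hat\mu-\mu)\Big(1-\frac\rho{\hat\rho}\Big)L\,dF+\mathbf P\int(Q-\hat Q)\,dL.\tag{A.5}$$
By Cauchy–Schwarz and (A.3), $E|B|\le C\varepsilon_2(\varepsilon_1+m^{-1/2})$.

*Step 2: variance.* We have
$$\int\hat Q\,d\hat w=\int\frac{I(T>u)\hat Q(u)\hat\rho(u)}{\hat S(u-)}\,d\hat F(u)-\frac{I(T<\infty)\hat Q(T)}{\hat S(T-)}.\tag{A.6}$$
All weights are bounded and $\|\mu\|+\|Q\|\le2\sigma$. Therefore $E\,\mathbf P\hat h^2\le C(\sigma+\varepsilon_2)^2$. A U-statistic of order two has variance at most $C\,\mathbf P\hat h^2/m$. This proves (i).

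*Step 3: linear expansion.* We prove a statement that also serves Theorem 2. Suppose that, for some adapted $D$ with $\|D\|<\infty$,
$$\varepsilon_1+\|\hat\mu-\mu\|+\|\hat Q-(Q-D)\|=o_p(1),\qquad B=o_p(n^{-1/2}).$$
Let $h$ be the kernel built from $\rho,S,\mu$ and $Q-D$.

In (A.6), replacing $\hat F$ by $F$ causes an error of mean square at most $C\|\hat Q\|^2/m$, by Lemma 1. By (A.3), $\hat S\to S$ uniformly in $t$, in probability. Since the weights are bounded, dominated convergence gives $\mathbf P(\hat h-h)^2=o_p(1)$. The centered U-statistics of $\hat h$ and $h$ therefore differ by $o_p(n^{-1/2})$.

For an independent copy $O'$, (A.4) gives
$$E\{h(O,T')\mid O\}=\theta+\phi_1+\int D\,dw,\qquad E\,h(O',u)=\gamma(\Delta,u)I(u\le\tau).$$
Hoeffding's projection, averaging over rotations, and the delta method for $\hat\theta/\hat\pi$ show that $\hat\gamma$ has influence function $\phi+\pi^{-1}\int D\,dw$. Taking $D=0$ gives the expansion in (ii).

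Finally, Jensen's inequality and $\mathbf P(\hat h-h)^2=o_p(1)$ show that $\hat\phi_i$ converges to this influence function in empirical mean square. This justifies the variance estimator.

*Step 4: efficiency.* We use the following result (van der Vaart, 1998, Theorem 25.20 and Lemma 25.23). Suppose a parameter has a gradient in the closure of a linear set of scores. Then no regular estimator has limiting variance below the variance of that gradient. An asymptotically linear estimator with that influence function is regular and attains the bound.

Consider three perturbations, which may be applied together.

1. Multiply the law of $W$ by $1+\epsilon a(W)$, with $a$ bounded and centered. The score is $E(a\mid O)$.
2. Multiply the conditional law of $Y$ by $1+\epsilon\ell(O)$, with $\ell$ bounded and $E\{\ell\mid H(T)\}=0$. The score is $\ell$.
3. Multiply $\rho\,dF$ by $e^{\epsilon b}$, with $b$ bounded and adapted. The score is $\int b\,dM$.

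The likelihood ratios have uniform first-order expansions, so these paths are differentiable in quadratic mean. They also preserve the model.

Let $\mathcal C=\{\int b\,dM:b\text{ adapted},\ \langle b,b\rangle<\infty\}$. The first two types of score are orthogonal to $\mathcal C$. We claim that they span a dense subspace of $\mathcal C^\perp$, the complement among centered square-integrable functions of $O$.

Suppose a centered $\chi$ is orthogonal to both types. Then $\chi$ is a function of $H(T)$ alone, and $E(\chi\mid W)=0$. Write $\chi(u)$ for its value when $T=u$. Decomposing the martingale $E\{\chi\mid W,N(s),s\le u\}$ into increments, as in Efron and Johnstone (1990), gives
$$\chi-E(\chi\mid W)=\int\{\chi(u)-E(\chi\mid T>u,W)\}\,dM(u).\tag{A.7}$$
Here $E(\chi\mid T>u,W)=-S(u)^{-1}\int_{[0,u]}\chi\rho S\,dF$ is adapted. Thus $\chi\in\mathcal C$, which proves the claim.

Along any of these paths,
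$$\pi\dot\gamma=\int\dot\gamma(\Delta,t)\,dF(t)+E\{g(T)\cdot\text{score}\}.$$
For the three perturbations, the first term is respectively $E\{a\,\xi(0)\}$, $E\int E\{\ell Y\mid T=t,H(t)\}\,dF(t)$ and zero. Each equals $E(\phi_1\cdot\text{score})$:

- In the first case, $E(\phi_1\mid W)=\xi(0)-\theta$.
- In the second, only the residual term of $\phi_1$ contributes, and (A.1) applies.
- In the third, $E(\phi_1\int b\,dM)=-\langle(\xi-Q)/S,b\rangle=0$ by the definition of $Q$.

Hence $\phi$ is a gradient. The scores are dense, so $\phi$ is efficient. ∎

## Appendix B. Proof of Theorem 2

*Step 1: the efficient influence function.* Under (M), the third perturbation is restricted to $b=b_0(u)+c^TZ(u)$. The tangent space is the sum of $\mathcal C^\perp$ and the closure of these scores.

We have shown $\phi_1\perp\mathcal C$. Applying (A.7) to $g(T)$ gives $E\{g(T)\int b\,dM\}=\langle k,b\rangle$ for adapted $b$. So the projection of $\phi$ on $\mathcal C$ is $\pi^{-1}\int k\,dM$. Its projection on the tangent space is therefore
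$$\phi-\pi^{-1}\int(k-k_0)\,dM=\phi^*.$$
The variance formula follows by orthogonality.

*Step 2: estimating $\rho$.* Divide a subsample into disjoint pairs, keep those with $T_1\ne T_2$, and let $U=\min(T_1,T_2)$. Given $W_1$ and $W_2$, state $j$ is first, at time $u$, with measure $e^{\beta^TZ_j(u)}S_1(u)S_2(u)\,dA(u)$. Hence
$$P(T_1<T_2\mid T_1\ne T_2,U,W_1,W_2)=\operatorname{expit}\big[\beta^T\{Z_1(U)-Z_2(U)\}\big].$$
This is the familiar matched case-control likelihood. It is an ordinary logistic regression with bounded covariates and nonsingular information. Its maximum likelihood estimator thus satisfies $\delta=\hat\beta-\beta=O_p(n^{-1/2})$.

Let $\hat s(t)$ be the subsample mean of $e^{\hat\beta^TZ(t)}I(T>t)$, and put $\hat\rho=e^{\hat\beta^TZ}/\hat s$. With probability tending to one, $\hat s$ and $\hat\rho$ lie between fixed positive constants, because a positive fraction of states has $T=\infty$. Appendix A then applies with a larger $K$.

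Replacing $\hat\beta$ by $\beta$ changes $\hat s$ by $O(|\delta|)$ uniformly. The resulting mean has variance $O(1/n)$ at every $t$. By Fubini's theorem, $\|\hat s-s\|$ and $\varepsilon_1$ are $O_p(n^{-1/2})$.

*Step 3: estimating $\mu$ and $Q-D$.*

**Lemma 2.** *Let $V$ and $\zeta$ be functions of finitely many independent observations, with $V$ observable and standard Borel valued, and $E\zeta^2<\infty$. If one subsample gives an $L_2$-consistent estimate $\hat\zeta$ of $\zeta$, then a further subsample gives an $L_2$-consistent estimate of $E(\zeta\mid V)$.*

*Proof.* Code $V$ in $[0,1]$ by a fixed Borel injection. With $r$ independent replicates, average $\hat\zeta$ within $\lceil\sqrt r\rceil$ equal cells, using zero in empty cells.

With the true responses $\zeta$, this partitioning estimate is $L_2$-consistent for every law with $E\zeta^2<\infty$ (Györfi et al., 2002, Theorem 4.2). The estimate is linear in the responses. By Jensen's inequality within each cell, replacing $\zeta$ by $\hat\zeta$ changes it by an expected squared $L_2$ distance of at most $\mathbf P(\hat\zeta-\zeta)^2$. ∎

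To regress on an event, give $V$ a dummy value outside that event. We use a fixed number of disjoint parts of the first group, one for each estimate below.

First, $\hat\rho$ and a fresh empirical distribution give consistent estimates of $S$, $S(\cdot-)$, $v$ and $w$, by (A.3). Let $U,U'$ be the intervention times of two further independent states. Then apply Lemma 2 successively, with earlier estimates substituted in the responses.

1. Regress $Y$ on $H(T)$ on $\{T<\infty\}$. This gives $\mu$.
2. On $\{U\le T,\ U<\infty\}$, regress
$$S(U-)\Big\{\frac{I(T<\infty)Y}{\rho(T)S(T)}-I(U\le U'+\Delta,\ U'\le\tau)\,w(U'+\Delta)Y^{(0)}(U')\Big\}$$
on $H(U)$. Given $W$, $U$ and this event, the response has mean $\xi(U)$. By (c), the regression is $Q$.
3. On $\{U\le\tau\}$, regress $w(U)\mu(U)-w(U+\Delta)Y^{(0)}(U)$ on $U$. This gives $\gamma(\Delta,\cdot)$, and averaging then gives $\gamma$ and $g$.
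4. Regress $g(T)$ on $H(U)$ on $\{U<T\}$. This gives $k$.
5. For $a=k$ and $a=Z$, estimate $\bar a(u)=E\{v(T)a(T)\mid T=u\}/E\{v(T)\mid T=u\}$. In the denominator, apply the lemma to $v-1$, which keeps the estimate away from zero.

Finally, $k_0=\bar k+c^T(Z-\bar Z)$, where
$$c=\langle Z-\bar Z,(Z-\bar Z)^T\rangle^{-1}\langle Z-\bar Z,k\rangle .$$
The matrix is nonsingular by assumption. The inner products are estimated by sample means, since $\langle a,b\rangle=E\{(vab)(T)I(T<\infty)\}$.

In every regression, the sampling density relative to the measure defining $\|\cdot\|$ is bounded above and below. Every product involves at most one unbounded factor. Therefore $\|\hat\mu-\mu\|+\|\hat Q-(Q-D)\|=o_p(1)$.

*Step 4: bias.* By (A.3), (A.5) and Steps 2–3,
$$B=\mathbf P\int D\,dL+o_p(n^{-1/2}).$$
By (A.2), $dL=vL(u-)(\hat\rho\,d\hat F-\rho\,dF)$. By Cauchy–Schwarz and Lemma 1, replacing $L(u-)$ by 1 causes an expected error of at most
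$$C(\varepsilon_1+m^{-1/2})(E\|D\Gamma\|^2)^{1/2}.$$
This is $o_p(n^{-1/2})$, because $\Gamma$ is bounded and tends to zero in probability.

The definition of $k_0$ gives
$$E\{(Dv\rho)(u)\}=0\ \text{ for $F$-almost every }u,\qquad \int E(Dv\rho Z)\,dF=0 .$$
The first identity also holds almost surely at the atoms of $\hat F$. Since $\hat\rho=\rho\,(s/\hat s)\,e^{\delta^TZ}$, we obtain
$$\mathbf P\int Dv(\hat\rho\,d\hat F-\rho\,dF)=\delta^T\int\frac s{\hat s}\,E(Dv\rho Z)\,d\hat F+O_p(|\delta|^2).$$
The last integral tends to $\int E(Dv\rho Z)\,dF=0$, because $\hat F$ is independent of $\hat s$ and $\|s/\hat s-1\|=o_p(1)$. Thus $B=o_p(n^{-1/2})$, and Step 3 of Appendix A proves (i).

*Step 5: consistency outside the model.* Toss a fair coin. On heads, record $H(T)$ if $T<\infty$. On tails, record $H(U)$ if $U<T$. Given the recorded history, the odds of heads are $\rho S/S=\rho$. Lemma 2, with the fitted odds clipped to $[K^{-1},K]$, therefore estimates $\rho$ consistently under (a)–(d). Regressions 1 and 2 above then estimate $\mu$ and $Q$ consistently.

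Let $\gamma^\dagger$ be the estimator of Section 2.3 that uses these two regressions and the $\hat\rho$ of Step 2, clipped to $[K^{-1},K]$. By Theorem 1(i), $\gamma^\dagger$ is consistent under (a)–(d) and root-$n$ consistent under the assumptions of (i).

Report $\hat\gamma$ if $|\hat\gamma-\gamma^\dagger|\le n^{-1/3}$, and $\gamma^\dagger$ otherwise. This estimator is always consistent. Under the assumptions of (i), it equals $\hat\gamma$ with probability tending to one. ∎

## Appendix C. Proof of Theorem 3

Write $dM(t)=I(T=t)-I(T\ge t)p(t)$, and put
$$\ell_\beta=\sum_tZ(t)\,dM(t),\qquad \mathcal I=E\ell_\beta\ell_\beta^T,\qquad Z_*=\sum_t|Z(t)|.$$
The log-likelihood is concave and $EZ_*^2<\infty$. Hence (Hjort and Pollard, 1993)
$$\delta=\hat\beta-\beta=\mathcal I^{-1}\mathbf P_n\ell_\beta+o_p(n^{-1/2}).$$
The same moment condition gives $|\delta|\max_iZ_{*i}=o_p(1)$. The functions $\log p$ and $\log(1-p)$ have gradients bounded by $|Z|$ and Hessians bounded by $|Z|^2$.

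*Estimating $b$.* The projection of $\psi$ on $\mathcal C$ is $\Pi=\sum_tb(t)\,dM(t)$. For adapted $a$,
$$E\Big\{\sum_ta(t)\,dM(t)\Big\}^2=\sum_tE\big[I(T\ge t)p(t)\{1-p(t)\}a(t)^2\big].\tag{C.1}$$
Split the sample in half. Within each half, estimate $\psi$ from one part by substituting estimates of $\beta$, $F$ and $\gamma(\Delta,t)$, and clip the result at $\pm n^{1/4}$.

On $\{Z_*\le n^{1/3}\}$, the estimated weights divided by the true weights tend uniformly to one. The complement has probability $O(n^{-2/3})$, so it contributes $o(1)$ to the mean squared error. Thus the estimate of $\psi$ is $L_2$-consistent.

Lemma 2, applied to the remaining part, estimates the two regressions defining $b$. Since $p(1-p)\le\min(p,1-p)$, the resulting $\hat b$ is consistent in the norm (C.1). Use it on the other half of the sample.

*Expansion.* We have $E\{|G_t|Z_*\}<\infty$ and $E\,\partial_\beta G_t=-E(G_t\ell_\beta)$. The latter holds because score increments after $t+\Delta$ have conditional mean zero. Taylor expansion, uniform over the sample, shows that the first term of $\check\gamma$ is
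$$\gamma+\mathbf P_n\psi-E[\{\psi-g(T)/\pi\}\ell_\beta]^T\delta+o_p(n^{-1/2}).$$
Similarly, by (C.1) and cross-fitting, the subtracted term is
$$\mathbf P_n\Pi-E(\Pi\ell_\beta)^T\delta+o_p(n^{-1/2}).$$
Since $\ell_\beta\in\mathcal C$, we have $E(\Pi\ell_\beta)=E(\psi\ell_\beta)$. The influence function is therefore
$$\psi-\Pi+\pi^{-1}E\{g(T)\ell_\beta\}^T\mathcal I^{-1}\ell_\beta .$$

*Efficiency.* The argument for the first two perturbations in Appendix A does not use (d) when the dates are finite. The logistic family is differentiable in quadratic mean because $EZ_*^2<\infty$. Hence the tangent space is $\mathcal C^\perp\oplus\operatorname{span}(\ell_\beta)$, and it contains the displayed function.

Along the first two perturbations, this function has the same inner products with the scores as $\psi$. These equal the derivatives of $\gamma$, by the calculation in Appendix A. Its inner product with $\ell_\beta$ is $\pi^{-1}E\{g(T)\ell_\beta\}=\partial_\beta\gamma$. So it is the efficient influence function. ∎

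## Appendix D. Proofs of Theorems 4 and 5

We use Le Cam's bound. Suppose two mixtures of sampling distributions are at total variation distance $d$, and their parameter values differ by at least $2r$. Then any estimator errs by at least $r$ with average probability at least $(1-d)/2$.

**Proof of Theorem 4.** For the upper bound, apply Theorem 1(i) to $(\rho_0,0,0)$ and clip $\hat\gamma$ to $[-2,2]$. Since $\pi\ge1/2$, the error is then at most a constant times $|\hat\theta-\theta|+|\hat\pi-\pi|$.

For the lower bound, let $Y^{(0)}=0$, and let $X=\pm1$ be a fair baseline covariate. Divide $[0,1]$ into $J$ equal cells. Let $\omega(t)$ equal a sign $\omega_j$ on the left half of cell $j$ and $-\omega_j$ on its right half. Put $\alpha=\varepsilon_1/3$ and $\eta=\varepsilon_2/3$.

Given $X$, let $T$ have density $\{1+\alpha X\omega(t)\}/2$ on $[0,1]$ and mass $1/2$ at $\infty$. Let $Y^{(1)}(t)\in\{-1,1\}$ have conditional mean
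$$\mu(t)=\frac{\epsilon\eta X\omega(t)}{1+\alpha X\omega(t)},\qquad\epsilon=\pm1 .$$
Then $F(t)=t/2$ on $[0,1]$, $S\ge1/2$, and $|S(t)-1+t/2|\le\alpha/(4J)$ there. Consequently $\rho=(1+\alpha X\omega)/S$ lies in $[2/3,8/3]$ and $|\rho-\rho_0|\le3\alpha$. Also $|\mu|\le2\eta$ and $|Q|\le\eta$. These laws thus belong to $\mathcal P(\varepsilon_1,\varepsilon_2)$, and
$$\gamma=-\epsilon\,\eta\alpha/(1-\alpha^2).$$

On $\{T<\infty\}$, the density of $(X,T,Y)$ is $\{1+X\omega(T)(\alpha+\epsilon\eta Y)\}/8$. On $\{T=\infty\}$, the law involves neither $\omega$ nor $\epsilon$. Give the $\omega_j$ independent uniform signs. On the event that no two intervention times share a cell, the two mixtures indexed by $\epsilon$ coincide. Their distance is therefore at most $n^2/J$. Letting $J\to\infty$ gives a lower bound of order $\varepsilon_1\varepsilon_2$.

For the term $n^{-1/2}$, take $\alpha=0$ and the constant means $\mu=\pm n^{-1/2}/4$. The Kullback–Leibler divergence between the two samples is at most $3/16$. Pinsker's inequality and Le Cam's bound finish the proof. ∎

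**Proof of Theorem 5.** Take $\tau=\Delta=1$. Divide $(0,1)$ into blocks $B_l=[2^{-l},2^{1-l})$, $l\ge1$, and divide $B_l$ into $100^l$ equal cells. Let $\omega(t)=\pm1$ take opposite signs on the two halves of every cell.

Let $X$ be uniform on $(0,1)$, and let $I_X$ be the half-cell containing $X$. Set $\beta=1$ and
$$e^{Z(t)}=1+\frac{I(t\in I_X)}{|I_X|},\qquad dA(t)=\Big\{1+\frac{\omega(t)}2\Big\}dt\quad(0<t<1).$$
Then $P(T=\infty\mid X)=e^{-2-\omega(X)/2}$ and $s(t)\le Ee^{Z(t)}=2$. Hence $S\ge e^{-5/2}$ and $\rho\ge1/2$, and $F$ has density at most 3. On $\{X\in B_l\}$ we have $\sup_tZ(t)\le Cl$, so this supremum has all moments.

Let $Y^{(1)}=0$ and $Y^{(0)}(t)=V$ for $t\le1$. Here $V\in\{-1,1\}$ is independent of $T$ given $X$ and enters the history after time 1. For signs $\epsilon_l$, let
$$E(V\mid X)=\tfrac12\,\epsilon_l\,\omega(X)e^{\omega(X)/2},\qquad X\in B_l .$$
The outcomes, the weights and the total variation of $w$ are bounded, so $\phi$ is bounded. Moreover,
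$$\gamma=-EV=-\tfrac12\sinh(1/2)\sum_l\epsilon_l2^{-l}.$$
Changing $\epsilon_l$ moves $\gamma$ by more than $2^{-l}/2$.

Give all signs independent uniform priors. Fix $l$ and take $n=8^l$. Condition on every sign except $\epsilon_l$ and the cell signs in $B_l$. Say that a state *visits* the cells containing its $X$ and its $T$.

Since $\omega$ integrates to zero over each cell, the likelihood of a state depends only on the signs of the cells it visits. It involves $\epsilon_l$ only if $T=\infty$ and $X\in B_l$. In that case it equals
$$\tfrac12e^{-2}\big\{e^{-\omega(X)/2}+\tfrac12V\epsilon_l\,\omega(X)\big\},$$
and its average over the sign of the visited cell is free of $\epsilon_l$. Thus the two mixtures indexed by $\epsilon_l$ coincide unless two states visit the same cell of $B_l$.

A state visits a given cell with probability at most four times the cell's length. The distance between the mixtures is therefore at most $8n^2100^{-l}$, which tends to zero.

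By Le Cam's bound, the prior average of $P(|\hat\gamma_{8^l}-\gamma|\ge2^{-l}/4)$ is at least $1/2-o(1)$. By the reverse Fatou lemma, some fixed choice of all the signs has upper limit at least $1/2$. Since $2^{-l}=n^{-1/3}$, the theorem follows. ∎

## References

Andersen, P. K., Borgan, Ø., Gill, R. D., and Keiding, N. (1993). *Statistical Models Based on Counting Processes*. Springer.

Balakrishnan, S., Kennedy, E. H., and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

Callaway, B. and Sant'Anna, P. H. C. (2021). Difference-in-differences with multiple time periods. *Journal of Econometrics*, 225:200–230.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W., and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *The Econometrics Journal*, 21:C1–C68.

Cox, D. R. (1972). Regression models and life-tables. *Journal of the Royal Statistical Society B*, 34:187–220.

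Deng, Y. and Kang, L. (2026). Doubly robust estimation of treatment effects in staggered difference-in-differences with time-varying covariates. arXiv:2603.04080.

Efron, B. and Johnstone, I. M. (1990). Fisher's information in terms of the hazard rate. *Annals of Statistics*, 18:38–62.

Gervasoni, E. E., De Bus, L., Vansteelandt, S., and Dukes, O. (2026). On estimands in sequential target trial emulation. arXiv:2601.03377.

Györfi, L., Kohler, M., Krzyżak, A., and Walk, H. (2002). *A Distribution-Free Theory of Nonparametric Regression*. Springer.

Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.

Jin, J. and Syrgkanis, V. (2024). Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv:2402.14264.

Kennedy, E. H., Ma, Z., McHugh, M. D., and Small, D. S. (2017). Non-parametric methods for doubly robust estimation of continuous treatment effects. *Journal of the Royal Statistical Society B*, 79:1229–1245.

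Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. *Annals of Statistics*, 18:925–938.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Statistics in Medicine*, 16:285–319.

Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In *AIDS Epidemiology*, 297–331. Birkhäuser.

Rytgaard, H. C., Gerds, T. A., and van der Laan, M. J. (2022). Continuous-time targeted minimum loss-based estimation of intervention-specific mean outcomes. *Annals of Statistics*, 50:2469–2491.

Shaikh, A. M. and Toulis, P. (2021). Randomization tests in observational studies with staggered adoption of treatment. *Journal of the American Statistical Association*, 116:1835–1848.

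van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Xie, S., Wang, W., Wang, Q., Wang, Y., and Zeng, D. (2021). Evaluating effectiveness of public health intervention strategies for mitigating COVID-19 pandemic. arXiv:2107.09749.

Ying, A. (2023). Asymptotic theory for doubly robust estimators with continuous-time nuisance parameters. arXiv:2302.06739.

Ying, A., Zhao, Z., and Xu, R. (2025). Incremental causal effect for time to treatment initialization. *International Conference on Learning Representations*. arXiv:2409.13097.
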